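\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\E}{\mathcal E}
\newcommand{\hd}{\mathcal H^{d-1}}
\newcommand{\mm}{\mathbf m}
\newcommand{\ff}{\mathfrak f}
\newcommand{\gs}{\mathfrak g}
\newcommand{\dx}{\,\mathrm dx}
\newcommand{\dH}{\,\mathrm d\mathcal H^{d-1}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[Free-discontinuity problems with measurable growth]{Integral representation and $\Gamma$-convergence for free-discontinuity problems with measurable growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

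\begin{abstract}
We consider local, lower semicontinuous functionals on $GSBV$ with $p(\cdot)$-growth for a merely measurable exponent, and more generally with any superlinear doubling growth. The bulk part is always represented by the usual cell formula. So is the surface part, provided the energy depends continuously on the traces. Compactness for $\Gamma$-convergence and separation of scales follow, with no regularity of the exponent. Without continuity in the traces, log-H\"older is the optimal modulus for the surface cell formula, and for a two-valued exponent the relaxation of an integral functional may admit no Borel integrand at all.
\end{abstract}

\maketitle

\section{Introduction}

Variational models of fracture and of image segmentation lead to energies
\begin{equation}\label{eq:model}
\int_\Omega f(x,u,\nabla u)\dx+\int_{J_u}g(x,u^+,u^-,\nu_u)\dH ,
\end{equation}
where $J_u$ is the jump set of $u$. A basic question is whether this form survives relaxation and $\Gamma$-convergence. For $p$-growth in $\nabla u$, an integral representation was obtained by {\sc Braides and Chiad\`o Piat} \cite{BCP} under continuity hypotheses on the energy. The global method of {\sc Bouchitt\'e, Fonseca, Leoni and Mascarenhas} \cite{BFLM} dispenses with them and computes the integrands by cell formulas. Under general assumptions, bulk and surface terms do not interact in the limit \cite{CDSZ}.

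In a composite medium the growth depends on the point, as in $f\sim|\nabla u|^{p(x)}$. In Sobolev spaces this case was treated by {\sc Coscia and Mucci} \cite{CM} for log-H\"older continuous $p$, a condition which excludes {\sc Zhikov}'s examples of the Lavrentiev phenomenon \cite{Zh,BDS}; see \cite{APS} for recent homogenization results with Orlicz growth. For free discontinuities, {\sc Scilla, Solombrino and Stroffolini} \cite{SSS} proved integral representation, $\Gamma$-compactness and separation of scales, again for log-H\"older exponents. The most general representation theorem known to us is due to {\sc Almi, Reggiani and Solombrino} \cite[Theorem 3.1]{ARS}. It allows a generalized Orlicz growth $\psi(x,|\nabla u|)$ subject to a continuity condition in $x$, called (adA1), which for variable exponents still amounts to log-H\"older continuity. It also needs growth of order at least $p>1$, and the $L\log L$ case is left open there. Note that a continuous exponent cannot describe two materials in contact.

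\noindent\emph{Description of our results.} We assume no continuity in $x$: the function $\psi$ is measurable, convex, doubling and superlinear. For variable exponents this means only $1<p^-\le p^+<\infty$. Under the four structural hypotheses of \cite{SSS} on the functional, we prove the following (Theorem \ref{th:rep}).
\begin{itemize}
\item The bulk density is always given by the cell formula.
\item The surface density is given by the cell formula for \emph{every} $\psi$, if the energy is uniformly continuous in the traces, a hypothesis of the kind used in \cite{BCP}.
\item Without this hypothesis, the surface formula holds at almost every jump point where $\psi$ satisfies a one-sided, non-tangential condition. This contains \cite[Theorem 3.1]{SSS} and \cite[Theorem 3.1]{ARS}, and covers also piecewise constant exponents and $L\log L$ growth.
\end{itemize}
Theorems \ref{th:gamma} and \ref{th:ident} give $\Gamma$-compactness and separation of scales. In particular, under the assumptions on the integrands in \cite[Section 5]{SSS}, the $\Gamma$-limit is an integral functional with decoupled densities for every measurable exponent. The monotonicity of $g$ in the jump and the continuity of $f$ in the gradient required there are not needed.

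One would like to remove both continuity assumptions at once. This is impossible. For \emph{every} modulus of continuity which is not log-H\"older, the surface cell formula fails for some exponent with that modulus (Theorem \ref{th:sharp}). Moreover, in dimension three there is an exponent with two arbitrarily close values for which the relaxation of a functional \eqref{eq:model} is not of the form \eqref{eq:model} for any Borel integrands (Theorem \ref{th:none}). We do not know whether this stronger failure occurs in the plane, or for continuous exponents. Only bounded surface densities are considered.

The positive results rest on locality on Borel sets (Lemma \ref{lem:local}), which lets us blow up a $C^1$ or two-valued function in place of $u$. Deriving such locality from truncation and semicontinuity is an idea of {\sc Buttazzo and Dal Maso} \cite{BDM} in Sobolev spaces. Here a small additional crack replaces the fine continuity of Sobolev functions. The second counterexample uses two-valued exponents on Cantor-type sets, in the spirit of \cite{BDS}, together with tools from coding theory: Reed--Solomon codes, the counting argument of the Johnson bound, and a comparison of rows and columns as in low-degree testing \cite{PS}.

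\emph{Outline of the paper.} Section \ref{sec:prel} collects notation and known facts. The representation theorem is proved in Section \ref{sec:rep}. Sections \ref{sec:gamma} and \ref{sec:ident} deal with $\Gamma$-limits, and Section \ref{sec:counter} contains the counterexamples.

\section{Basic notation and preliminaries}\label{sec:prel}

Let $\Omega\subset\R^d$ be open and bounded, $d\ge2$. We write $|A|$ for Lebesgue measure, $\gamma_h$ for the volume of the unit ball of $\R^h$, and $T_\tau$ for the projection of $\R^m$ onto $\{|y|\le\tau\}$. Both $T_\tau$ and $\mathrm{id}-T_\tau$ are $1$-Lipschitz. On a jump set, ``a.e.'' refers to $\hd$. When the centre $x_0$ is understood, we put $B_\e=B_\e(x_0)$ and $R_{\e,\theta}=B_\e\setminus B_{(1-\theta)\e}$.

\subsection{The growth function}
Throughout, $\psi\colon\Omega\times[0,\infty)\to[0,\infty)$ satisfies:
\begin{itemize}
\item[($\psi1$)] $\psi$ is measurable in $x$, convex in $t$, and $\psi(x,0)=0$;
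\item[($\psi2$)] $\psi(x,1)\le c_\psi$ and $\psi(x,2t)\le c_\psi\psi(x,t)$ for a constant $c_\psi$;
\item[($\psi3$)] $\inf_x\psi(x,t)/t\to\infty$ as $t\to\infty$.
\end{itemize}
Examples are $t^{p(x)}$ with $1<p^-\le p(x)\le p^+<\infty$, $t^p+a(x)t^q$ with $1<p<q$ and $0\le a\in L^\infty$, and $t\log(1+t)$.

\subsection{The space $GSBV^\psi$}
We refer to \cite{AFP} for $GSBV$, its fine properties and slicing. Set
\[
\E(u,B)=\int_B\big(1+\psi(x,|\nabla u|)\big)\dx+\hd(J_u\cap B),
\]
and let $X=GSBV^\psi(\Omega;\R^m)$ consist of the maps with components in $GSBV(\Omega)$ and $\E(u,\Omega)<\infty$. This is a vector space, stable under Lipschitz maps of the target and under multiplication by characteristic functions of sets of finite perimeter. It carries the convergence in measure on $\Omega$. We define
\[
\ell_{x_0,u_0,\xi}(x)=u_0+\xi(x-x_0),\qquad
u_{x_0,a,b,\nu}(x)=\begin{cases}a&\text{if }(x-x_0)\cdot\nu>0,\\ b&\text{otherwise.}\end{cases}
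\]
We use the following known facts, where $u,u_j\in X$.

(F1) If $u_j\to u$ and $\sup_j\E(u_j,A)<\infty$ with $A$ open, then $\nabla u_j\rightharpoonup\nabla u$ in $L^1(A)$, and both terms of $\E(\cdot,A)$ are lower semicontinuous along the sequence. This is Ambrosio's theorem \cite[Section 4.5]{AFP} together with convexity.

(F2) For a.e.\ $x_0\in J_u$ one has $\int_{B_\e}\psi(x,|\nabla u|)\dx=o(\e^{d-1})$, and the blow-ups at $x_0$ of the measure $\hd\lfloor J_u$ converge to $\hd\lfloor\nu_u(x_0)^\perp$.

(F3) For every $\eta>0$ there is $v\in C^1_c(\R^d;\R^m)$ with $|\Omega\cap\{u\ne v\}|<\eta$, because $u$ is approximately differentiable a.e.\ \cite[3.1.16]{Fed}.

(F4) Let $S_r\subset\Omega$ be a copy, scaled by $r$, of a fixed connected bounded Lipschitz domain. If $u$ is scalar with median $c$ on $S_r$, the Poincar\'e inequality in $BV$ applied to $T_\tau(u-c)$ gives
\[
|S_r\cap\{|u-c|>\tau\}|\le Cr\Big(\frac1\tau\int_{S_r}|\nabla u|\dx+\hd(J_u\cap S_r)\Big).
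\]

(F5) For every ball $B\subset\Omega$ and $\rho>0$ there is a function $z$, piecewise constant on a Caccioppoli partition of $B$, with $|z-u|\le\rho$ and $\hd(B\cap J_z\setminus J_u)\le C\rho^{-1}\int_B|\nabla u|\dx$. This follows from the coarea formula; see \cite[Theorem 2.9]{SSS}.

(F6) For a bounded $z\in BV(\R^d;\R^m)$ and $\lambda>0$ there is a $C\lambda$-Lipschitz map $y$ with $\|y\|_\infty\le\|z\|_\infty$ and
\[
|\{y\ne z\}|\le\frac C\lambda\Big(\int(|\nabla z|-\lambda)^+\dx+|D^sz|(\R^d)\Big).
\]
This is the Lipschitz truncation \cite[Theorem 5.34]{AFP}: one restricts $z$ to the set where the maximal function of $|Dz|$ is at most $2\lambda$.

\section{The integral representation result}\label{sec:rep}

For a functional $\F(u,B)\in[0,\infty)$, defined for $u\in X$ and Borel sets $B\subset\Omega$, consider the following hypotheses. The first four are those of \cite{SSS}.
\begin{itemize}
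\item[(H1)] $\F(u,\cdot)$ is a Borel measure.
\item[(H2)] $\F(\cdot,A)$ is lower semicontinuous for every open $A$.
\item[(H3)] $\F(u,A)=\F(v,A)$ if $A$ is open and $u=v$ a.e.\ in $A$.
\item[(H4)] $\alpha(\E(u,B)-|B|)\le\F(u,B)\le\beta\E(u,B)$, with $0<\alpha\le\beta$.
\item[(H5)] There is a nondecreasing $\omega_0$ with $\omega_0(0^+)=0$ such that, for Borel sets $S\subset J_u\cap J_v$ oriented so that $\nu_u=\nu_v$,
\[
|\F(u,S)-\F(v,S)|\le\int_S\omega_0(|u^+-v^+|+|u^--v^-|)\dH .
\]
\end{itemize}
By (H1) and (H4), there are densities $\ff_u$ and $\alpha\le\gs_u\le\beta$ with
\[
\F(u,B)=\int_B\ff_u\dx+\int_{J_u\cap B}\gs_u\dH .
\]
Let $\mm_\F(u,A)$ be the infimum of $\F(v,A)$ over all $v\in X$ equal to $u$ near $\partial A$. The cell formulas are
\begin{align}
f(x_0,u_0,\xi)&=\limsup_{\e\to0}\frac{\mm_\F(\ell_{x_0,u_0,\xi},B_\e(x_0))}{\gamma_d\e^d},\label{eq:f}\\
g(x_0,a,b,\nu)&=\limsup_{\e\to0}\frac{\mm_\F(u_{x_0,a,b,\nu},B_\e(x_0))}{\gamma_{d-1}\e^{d-1}}.\label{eq:g}
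\end{align}
We say that $\psi$ is \emph{regular at $(x_0,\nu)$} if for every $\kappa\in(0,1)$ there are $C_\kappa\ge1$ and numbers $t_\e>0$ such that, for all small $\e$,
\begin{equation}\label{eq:reg}
C_\kappa^{-1}\le\e\,\psi(x,t_\e)\le C_\kappa\quad\text{for a.e. }x\in\Gamma_\kappa(x_0,\nu)\cap B_\e(x_0),
\end{equation}
where $\Gamma_\kappa(x_0,\nu)=\{x:(x-x_0)\cdot\nu>\kappa|x-x_0|\}$.

\begin{theorem}[Integral representation in $GSBV^\psi$]\label{th:rep}
Let $\F$ satisfy {\rm(H1)--(H4)} and let $u,v\in X$. Then:
\begin{itemize}
\item[(a)] $\ff_u=f(x,u,\nabla u)$ a.e.\ in $\Omega$;
\item[(b)] $\gs_u=\gs_v$ a.e.\ on the subset of $J_u\cap J_v$ where the traces of $u$ and $v$ agree;
\item[(c)] $\gs_u=g(x,u^+,u^-,\nu_u)$ at a.e.\ $x\in J_u$ such that $\psi$ is regular at $(x,\nu_u(x))$ and at $(x,-\nu_u(x))$;
\item[(d)] if {\rm(H5)} holds, then $\gs_u=g(x,u^+,u^-,\nu_u)$ a.e.\ on $J_u$.
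\end{itemize}
\end{theorem}

\begin{remark}\label{rem:reg}
The function $t^{p(x)}$ is regular at $(x_0,\nu)$ if, for some $\bar p$, the product $(p(x)-\bar p)\log|x-x_0|$ is bounded near $x_0$ in each cone: take $t_\e=\e^{-1/\bar p}$. Hence (c) applies a.e.\ on $J_u$ if $p$ is log-H\"older continuous on each piece of a finite partition of $\Omega$ into Lipschitz domains, since $\nu_u$ is normal to the interfaces at a.e.\ point of $J_u$ lying on them. Every $\psi$ independent of $x$ is regular. Finally, the functions in \cite[Theorem 3.1]{ARS} are comparable to functions satisfying ($\psi1$)--($\psi3$), and (adA1) gives \eqref{eq:reg} on whole balls, with $t_\e$ such that $\operatorname{ess\,inf}_{B_\e}\psi(\cdot,t_\e)$ is of order $1/\e$.
\end{remark}

To treat $\Gamma$-limits at the same time, we fix for the rest of this section a functional $\F$ satisfying (H1)--(H4) and functionals $\F_j$ satisfying (H1), (H3), (H4) with the same constants, such that $\F_j(\cdot,A)$ $\Gamma$-converges to $\F(\cdot,A)$ for every open $A$. By (H2), the \emph{constant sequence} $\F_j=\F$ is admissible. For $h\in\{d-1,d\}$ put
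\[
M_h(u,x_0)=\limsup_{\e\to0}\limsup_{j\to\infty}\frac{\mm_{\F_j}(u,B_\e(x_0))}{\gamma_h\e^h}.
\]

\subsection{Fundamental estimate}

The following estimate involves the difference of the two functions only through the measure of a level set.

\begin{lemma}\label{lem:glue}
Let $\emptyset\ne D\subset\R^d$, $\delta>0$, $\varrho=\dist(\cdot,D)$ and $L=\Omega\cap\{0<\varrho<\delta\}$. Let $\tau\ge0$ be a $BV$ function with finitely many values. For $u,v\in X$ there is $w\in X$ with $w=u$ in $\{\varrho<\delta/4\}$, $w=v$ in $\{\varrho>3\delta/4\}$, $|w-v|\le|u-v|$, and
\[
\E(w,B)\le C\Big(\E(u,B)+\E(v,B)+\int_B\psi\Big(x,\frac\tau\delta\Big)\dx+\hd(J_\tau\cap B)+\frac{|L\cap\{|u-v|>\tau\}|}\delta\Big)
\]
for all Borel $B\subset L$. Here $C$ depends only on $c_\psi$. If $u,v$ are Lipschitz and $|u-v|\le\tau$ in $L$, then $w$ is Lipschitz.
\end{lemma}

\begin{proof}
By the coarea formula we can choose $s\in(\delta/4,\delta/2)$ such that $\{\varrho<s\}$ has finite perimeter in $\Omega$, the functions $u,v,\tau$ are approximately continuous $\hd$-a.e.\ on $\{\varrho=s\}$, and
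\[
\hd(\{\varrho=s\}\cap\{|u-v|>\tau\})\le4\delta^{-1}|L\cap\{|u-v|>\tau\}|.
\]
Let $\varphi=\min\{1,(3-4\varrho/\delta)^+\}$. Define $w=u$ in $\{\varrho<s\}$ and $w=v+\varphi T_\tau(u-v)$ elsewhere. Then $|\nabla w|\le|\nabla u|+2|\nabla v|+4\tau/\delta$. Up to a null set, $J_w$ lies in the union of $J_u$, $J_v$, $J_\tau$ and $\{\varrho=s\}\cap\{|u-v|>\tau\}$. The estimate follows from ($\psi2$). In the last case, $w=v+\varphi(u-v)$.
\end{proof}

We call $u$ and $v$ \emph{$h$-close at $x_0$} if there is $C$ such that, for every rational $\theta\in(0,\frac12)$ and suitable $\tau=\tau_{\e,\theta}$ as in the lemma, with $R=R_{\e,\theta}$,
\begin{multline}\label{eq:close}
\E(u,R)+\E(v,R)+\int_R\psi\Big(x,\frac\tau{\theta\e}\Big)\dx+\hd(J_\tau\cap R)\\
+\frac{|R\cap\{|u-v|>\tau\}|}{\theta\e}\le(C\theta+o(1))\e^h\quad\text{as }\e\to0 .
\end{multline}
Apply Lemma \ref{lem:glue} with $D=B_{(1-\theta)\e}$ and $\delta=\theta\e$, and insert a competitor in $D$. Uniformly in $j$, this gives
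\begin{equation}\label{eq:change}
\mm_{\F_j}(v,B_\e)\le\mm_{\F_j}(u,B_{(1-\theta)\e})+(C\theta+o(1))\e^h .
\end{equation}
By symmetry, $h$-close functions satisfy $M_h(u,x_0)=M_h(v,x_0)$.

\subsection{The global method}

The next lemma is the covering argument of \cite{BFLM}, written for sequences.

\begin{lemma}\label{lem:global}
For $u\in X$ we have $\ff_u\le M_d(u,\cdot)$ a.e.\ in $\Omega$ and $\gs_u\le M_{d-1}(u,\cdot)$ a.e.\ on $J_u$. For the constant sequence, equality holds.
\end{lemma}

\begin{proof}
Let $\mu=\mathcal L^d+\hd\lfloor J_u$. If one of the inequalities fails, the Besicovitch differentiation theorem gives $t>0$ and a set $Z$ of outer $\mu$-measure $\zeta>0$ such that
\[
\limsup_j\mm_{\F_j}(u,B)<\F(u,B)-t\mu(B)
\]
for all sufficiently small balls $B$ centred at any given point of $Z$. Fix $\eta\in(0,\frac14)$ and an open set $A\supset Z$ with $\mu(A)<(1+\eta)\zeta$. For each $n$, the Vitali--Besicovitch theorem provides finitely many such balls $B_i\subset\subset A$, with disjoint closures, radii less than $1/n$, $\mu(\partial B_i)=0$ and $\sum_i\mu(B_i)>(1-\eta)\zeta$.

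For $j\ge j_n$, replace $u$ in each $B_i$ by a competitor whose $\F_j$-energy is less than $\F(u,B_i)-t\mu(B_i)$, and call the result $v_j^n$. Since $\mu(A\setminus\bigcup B_i)<2\eta\zeta$ and $\E(u,\cdot)\ll\mu$, for $\eta$ small, independently of $n$, we get
\[
\F_j(v_j^n,A)\le\F(u,A)-\tfrac34t\zeta+\beta\E\big(u,A\setminus\textstyle\bigcup B_i\big)\le\F(u,A)-\tfrac12t\zeta .
\]
The function $z=T_1(v_j^n-u)$ is compactly supported in $\bigcup B_i$. By the Poincar\'e inequality in each ball and (H4), $\|z\|_{L^1}\le Cn^{-1}|Dz|(A)\le C/n$. A diagonal sequence $v_j^{n(j)}$ thus converges to $u$ and violates the $\Gamma$-liminf inequality. The last assertion follows from $\mm_\F\le\F$.
\end{proof}

\subsection{Locality on Borel sets}

\begin{lemma}\label{lem:local}
Let $u,v\in X$, and let $B$ be a Borel set at each point of which $u-v$ has approximate limit $0$. Then $\F(u,B)=\F(v,B)$.
\end{lemma}

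\begin{proof}
Put $z=u-v$. By Egorov's theorem, inner regularity and symmetry, it suffices to prove $\F(u,K)\le\F(v,K)$ for compact sets $K\subset B$ such that $r^{-d}\int_{B_r(x)}\min\{|z|,1\}\to0$ uniformly for $x\in K$. Write $K_r=\{\dist(\cdot,K)<r\}$.

Fix $\tau>0$ and let $\phi=\min\{(|z|-\tau/2)^+,\tau/2\}\in SBV(\Omega)$. Its approximate limit vanishes on $K$, so $|D\phi|(K)=0$. For small $r$, it vanishes on at least half of each ball $B_{2r}(x)$, $x\in K$. Hence $\int_{B_{2r}(x)}\phi\le Cr|D\phi|(B_{2r}(x))$. Summing over a maximal $r$-separated subset of $K$, we obtain
\[
|K_r\cap\{|z|>\tau\}|\le C\tau^{-1}r\,|D\phi|(K_{2r})=o(r)\quad\text{as }r\to0 .
\]
By the coarea formula there is $s\in(0,\tau)$ such that $K_s\subset\subset\Omega$ has finite perimeter, $z$ is approximately continuous $\hd$-a.e.\ on $\partial K_s$, and $\hd(\partial K_s\cap\{|z|>\tau\})<\tau$. Define
\[
u_\tau=v+(z-T_\tau z)\chi_{\Omega\setminus K_s}.
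\]
We have $|u_\tau-u|\le\tau$ outside $K_s$ and $u_\tau=u$ a.e.\ on $K$, so $u_\tau\to u$ as $\tau\to0$. Since $u_\tau=v$ in the open set $K_s$, (H1) and (H3) give $\F(u_\tau,K)=\F(v,K)$. For open $A\supset K$,
\[
\E(u_\tau,A\setminus K)\le C\big(\E(u,A\setminus K)+\E(v,A\setminus K)\big)+\tau .
\]
By (H2) and (H4),
\[
\F(u,K)\le\liminf_{\tau\to0}\F(u_\tau,A)\le\F(v,K)+C\big(\E(u,A\setminus K)+\E(v,A\setminus K)\big).
\]
Letting $A$ decrease to $K$ concludes the proof.
\end{proof}

This proves Theorem \ref{th:rep}(b). It also shows that $\ff_u=\ff_v$ a.e.\ on $\{u=v\}$.

\subsection{The bulk density}

\begin{proof}[Proof of Theorem \ref{th:rep}(a)]
Take the constant sequence. A function $v\in C^1_c(\R^d;\R^m)$ is $d$-close to $\ell_{x_0,v(x_0),\nabla v(x_0)}$ at every $x_0$. Indeed, with $\tau=\theta\e$ the level set in \eqref{eq:close} is empty for small $\e$, and the other terms are at most $C\theta\e^d$ by ($\psi2$). Lemma \ref{lem:global} gives $\ff_v=f(x,v,\nabla v)$ a.e. On $\{u=v\}$ we have $\nabla u=\nabla v$ and $\ff_u=\ff_v$ a.e. By (F3), countably many such sets cover almost all of $\Omega$.
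\end{proof}

\subsection{The surface density at regular points}

\begin{lemma}\label{lem:cone}
Let $u\in X$ and $\kappa\in(0,1)$. For a.e.\ $x_0\in J_u$ the following holds. If \eqref{eq:reg} is satisfied in $\Gamma=\Gamma_\kappa(x_0,\nu_u(x_0))$, then for every $\delta>0$
\[
|\Gamma\cap R_{\e,1/2}\cap\{|u-u^+(x_0)|>\delta\e t_\e\}|=o(\e^d).
\]
The same is true in the opposite cone, with $u^-(x_0)$.
\end{lemma}

\begin{proof}
Cover almost all of $J_u$ by countably many compact pieces $S$ of $C^1$ graphs, so small that $|(y-x_0)\cdot\nu_u(x_0)|\le\frac\kappa2|y-x_0|$ for $x_0,y\in S$. If $x_0\in S$ and $x$ is in the cone at $x_0$, then $c|x-x_0|\le\dist(x,S)\le|x-x_0|$. So, for fixed $x$, the integral of $|x-x_0|^{1-d}$ over such $x_0\in S$ is bounded by a constant. By Fubini's theorem, for a.e.\ $x_0\in J_u$,
\begin{equation}\label{eq:area}
\int_{\Gamma\cap B_\e}\psi(x,|\nabla u|)\,|x-x_0|^{1-d}\dx\to0 .
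\end{equation}
Fix such a point at which (F2) holds, so that $\hd(J_u\cap\Gamma\cap B_\e)=o(\e^{d-1})$.

Let $\eta\in(0,1)$. By ($\psi2$) and \eqref{eq:reg}, $\psi(x,\eta t_\e)\ge c_\eta/\e$ in $\Gamma\cap B_\e$. Convexity then gives $t\le\eta t_\e+C_\eta\e t_\e\psi(x,t)$ there, for all $t\ge0$. Using \eqref{eq:area} and the arbitrariness of $\eta$, we find
\[
I_\e:=\int_{\Gamma\cap B_\e}|\nabla u|\,|x-x_0|^{1-d}\dx=o(\e t_\e).
\]
We may argue componentwise. Let $c_r$ be a median of $u$ on $S_r=\Gamma\cap B_r\setminus\overline B_{r/4}$. The sets $S_r$ and $S_{r/2}$ overlap in measure $cr^d$, and the jump in them is $o(r^{d-1})$. Thus (F4) yields, for small $r$,
\[
|c_r-c_{r/2}|\le Cr^{1-d}\int_{S_r\cup S_{r/2}}|\nabla u|\dx .
\]
Since $c_r\to u^+(x_0)$, summing over $r=2^{-k}\e$ gives $|c_\e-u^+(x_0)|\le CI_\e$. Also $\int_{S_\e}|\nabla u|\le\e^{d-1}I_\e$. The claim follows from (F4) on $S_\e$ with $\tau=\delta\e t_\e/2$.
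\end{proof}

\begin{proof}[Proof of Theorem \ref{th:rep}(c)]
Let $x_0$ be a point as in the statement at which (F2) holds and Lemma \ref{lem:cone} applies for all rational $\kappa$. Set $U=u_{x_0,u^+(x_0),u^-(x_0),\nu_u(x_0)}$. By Lemma \ref{lem:global}, it suffices to show that $u$ and $U$ are $(d-1)$-close at $x_0$.

Given $\theta$, let $\tau=\theta\e t_\e/C_\theta$ in each of the cones $\Gamma_\theta(x_0,\pm\nu_u(x_0))$, with the $t_\e$ and $C_\theta$ belonging to that cone, and $\tau=0$ elsewhere. By (F2), the first two terms of \eqref{eq:close} are at most $(C\theta+o(1))\e^{d-1}$. By convexity $\psi(x,\tau/(\theta\e))\le1/\e$, so the third term is at most $C\theta\e^{d-1}$, and so is the fourth. The level set has measure at most $C\theta^2\e^d$ outside the cones, and $o(\e^d)$ inside them by Lemma \ref{lem:cone}.
\end{proof}

\subsection{The surface density under continuity in the traces}

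Let $\mm^{\rm pc}$ denote the minimum problem restricted to competitors with $\nabla v=0$ a.e. These are piecewise constant on Caccioppoli partitions. For $a\ne b$ set
\begin{equation}\label{eq:gpc}
g_{\rm pc}(x_0,a,b,\nu)=\limsup_{\e\to0}\limsup_{j\to\infty}\frac{\mm^{\rm pc}_{\F_j}(u_{x_0,a,b,\nu},B_\e(x_0))}{\gamma_{d-1}\e^{d-1}} .
\end{equation}

\begin{lemma}\label{lem:pc}
Let $\G$ satisfy {\rm(H1)} and {\rm(H3)--(H5)}. Let $U=u_{x_0,a,b,\nu}$, $0<\rho<|a-b|/4$, $\theta\in(0,\frac12)$ and $M>0$. If $\G(v,B_\e)\le M\e^{d-1}$, then
\[
\mm^{\rm pc}_\G(U,B_\e)\le\G(v,B_\e)+C\big(M\omega_0(6\rho)+\theta+o(1)\big)\e^{d-1}+\beta\frac{|R_{\e,\theta}\cap\{|v-U|>\rho\}|}{\theta\e},
\]
where $o(1)\to0$ as $\e\to0$, uniformly in $v$ and in $\G$ for fixed $\alpha,\beta$.
\end{lemma}

\begin{proof}
By (H4) and ($\psi3$), $\int_{B_\e}|\nabla v|=o(\e^{d-1})$ uniformly. So (F5) gives a piecewise constant $z$ with $|z-v|\le\rho$ and $\hd(B_\e\cap J_z\setminus J_v)=o(\e^{d-1})$. Replace by $a$ the values of $z$ within distance $2\rho$ of $a$, and do likewise for $b$. This creates no jump. Now $|z-v|\le3\rho$, and $z=U$ wherever $|v-U|\le\rho$. Choose $s\in((1-\theta)\e,\e)$ such that the traces of $z$ and $U$ differ on a subset of $\partial B_s$ of measure at most $|R_{\e,\theta}\cap\{|v-U|>\rho\}|/(\theta\e)$. Use the competitor $w$ equal to $z$ in $B_s$ and to $U$ elsewhere. Estimate its energy by (H5) on $J_w\cap J_v\cap B_s$, a set of measure at most $M\e^{d-1}/\alpha$, and by (H4) on the rest of $B_\e$.
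\end{proof}

\begin{proposition}\label{prop:surf}
If all $\F_j$ satisfy {\rm(H5)} with the same $\omega_0$, then $\gs_u=g_{\rm pc}(x,u^+,u^-,\nu_u)$ a.e.\ on $J_u$ for every $u\in X$, and $\F$ satisfies {\rm(H5)}.
\end{proposition}

\begin{proof}
\emph{Step 1: continuity.} In a piecewise constant competitor, replace the value $a$ by $a'$ and the value $b$ by $b'$. No jump is created, and the bulk energy is $O(\e^d)$. Almost minimizers have jump of measure at most $(\beta/\alpha)(\gamma_{d-1}+o(1))\e^{d-1}$. Hence (H5) gives
\begin{equation}\label{eq:cont}
|g_{\rm pc}(x,a,b,\nu)-g_{\rm pc}(x,a',b',\nu)|\le\tfrac\beta\alpha\,\omega_0(2|a-a'|+2|b-b'|).
\end{equation}
So the second assertion will follow from the first.

\emph{Step 2: $\gs_u\ge g_{\rm pc}$.} For a.e.\ $x_0\in J_u$ we have $\F(u,B_\e)=(\gs_u(x_0)+o(1))\gamma_{d-1}\e^{d-1}$. Let $U$ be the jump function with the traces and normal of $u$ at $x_0$. Apply Lemma \ref{lem:pc} to $\G=\F_j$ and to a recovery sequence $v=u_j$ for $\F(u,B_\e)$. We have
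\[
\limsup_j|B_\e\cap\{|u_j-U|>\rho\}|\le|B_\e\cap\{|u-U|>\rho/2\}|=o(\e^d).
\]
Let $j\to\infty$, then $\e\to0$, then $\rho,\theta\to0$.

\emph{Step 3: constant traces.} Suppose that, in some ball, $v$ equals $a$ on one side of a $C^1$ graph and $b$ on the other. At each point $x_0$ of the graph in that ball, $v$ is $(d-1)$-close to $u_{x_0,a,b,\nu_v(x_0)}$, with $\tau=\theta\e$. Lemma \ref{lem:global}, the inequality $\mm\le\mm^{\rm pc}$ and Step 2 give $\gs_v=g_{\rm pc}(x,a,b,\nu_v)$ a.e.\ there. By rectifiability and Lemma \ref{lem:local}, the assertion holds for any $u\in X$ on every subset of $J_u$ where $(u^+,u^-)$ takes countably many values. Together with \eqref{eq:cont}, this also shows that $g_{\rm pc}(x,u^+,u^-,\nu_u)$ is measurable on $J_u$ for every $u$.

\emph{Step 4: $\gs_u\le g_{\rm pc}$.} Fix $\lambda\in(0,1)$. Let $\phi\colon\R\to\R$ be continuous, zero on $[0,1-\lambda]$, affine on $[1-\lambda,1]$, with $\phi(t+1)=\phi(t)+1$. Define componentwise
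\[
u_k=k^{-1}\phi(ku+s_k),\qquad s_k\in(0,1).
\]
Then $u_k\to u$ uniformly, $J_{u_k}\subset J_u$ and $|\nabla u_k|\le|\nabla u|/\lambda$. Let $N_k\subset J_u$ be the set where some component of $ku^\pm+s_k$ lies in $[1-\lambda,1]+\mathbb Z$. By Fubini's theorem we can choose $s_k$ so that $\hd(N_k)\le2m\lambda\hd(J_u)$. On $J_u\setminus N_k$ the traces of $u_k$ take countably many values. For compact $K\subset J_u$ and open $A\supset K$, Step 3, \eqref{eq:cont} and (H2) give
\begin{align*}
\F(u,K)\le\liminf_k\F(u_k,A)\le{}&\int_Kg_{\rm pc}(x,u^+,u^-,\nu_u)\dH\\
&+2m\beta\lambda\hd(J_u)+C_\lambda\E(u,A\setminus K).
\end{align*}
Let $A$ decrease to $K$, and then $\lambda\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:rep}(d)]
Take the constant sequence. By Proposition \ref{prop:surf}, it is enough to check that $g=g_{\rm pc}$ for $a\ne b$. Clearly $g\le g_{\rm pc}$. Conversely, extend by $U=u_{x_0,a,b,\nu}$ an almost minimizer $v$ for $\mm_\F(U,B_{(1-\theta)\e})$. The extension costs at most $(C\theta+o(1))\e^{d-1}$, and the level set in Lemma \ref{lem:pc} is empty. Hence $g_{\rm pc}\le g+C(\omega_0(6\rho)+\theta)$. Let $\rho,\theta\to0$.
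\end{proof}

\section{$\Gamma$-convergence}\label{sec:gamma}

\begin{theorem}[$\Gamma$-convergence]\label{th:gamma}
Let $\F_j$ satisfy {\rm(H1)}, {\rm(H3)}, {\rm(H4)} with the same constants. There are a subsequence and a functional $\F$ satisfying {\rm(H1)--(H4)} such that $\F_j(\cdot,A)$ $\Gamma$-converges to $\F(\cdot,A)$ for every open $A\subset\Omega$. Suppose in addition that the $\F_j$ satisfy {\rm(H5)} with the same $\omega_0$, or that $\psi$ is regular at every $(x,\nu)$. Then
\[
\F(u,B)=\int_Bf(x,u,\nabla u)\dx+\int_{J_u\cap B}g(x,u^+,u^-,\nu_u)\dH
\]
for all $u\in X$ and Borel $B$, with $f,g$ given by \eqref{eq:f}, \eqref{eq:g}.
\end{theorem}

\begin{proof}
We use the localization method. By \cite[Theorem 16.9]{DM}, along a subsequence the $\Gamma$-liminf $\F'$ and the $\Gamma$-limsup $\F''$ have the same inner regular envelope. Both satisfy (H4) on open sets, by (F1). We claim that, for open sets $A'\subset\subset A$ and $B$,
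\begin{equation}\label{eq:sub}
\F''(u,A'\cup B)\le\F''(u,A)+\F''(u,B).
\end{equation}
Let $u_j,v_j\to u$ be optimal sequences for the two terms on the right. Given $N$, take $\delta<\dist(A',\partial A)/(N+1)$ and $D_i=\{\dist(\cdot,A')\le i\delta\}$ for $1\le i\le N$. The corresponding layers $L_i$ are disjoint subsets of $A$. For each large $j$, one of them satisfies $\E(u_j,L_i\cap B)+\E(v_j,L_i\cap B)\le C/N$. Lemma \ref{lem:glue} in that layer, with $\tau=\delta$, gives $w_j\to u$ such that
\[
\F_j(w_j,A'\cup B)\le\F_j(u_j,A)+\F_j(v_j,B)+C/N+C\delta^{-1}|\{|u_j-v_j|>\delta\}| .
\]
Letting $j\to\infty$ and then $N\to\infty$ proves \eqref{eq:sub}.

For $K$ compact and $K\subset A'\subset\subset A''\subset\subset A$, \eqref{eq:sub} gives $\F''(u,A)\le\F''(u,A'')+\beta\E(u,A\setminus K)$. So $\F''$ is inner regular, and $\F'=\F''=:\F$. This set function is subadditive by \eqref{eq:sub}, and superadditive because $\F'$ is. By the De Giorgi--Letta criterion \cite[Theorem 14.23]{DM} it extends to a Borel measure, which satisfies (H4). Every $\Gamma$-limit satisfies (H2).

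If $u=v$ in $A$, $u_j\to u$ in measure on $A$, and $A'\subset\subset A$ has finite perimeter, then $u_j\chi_{A'}+v\chi_{\Omega\setminus A'}\to v$. With inner regularity this proves (H3), and shows that using convergence in measure on $A$ gives the same limit. The representation follows from Theorem \ref{th:rep} and Proposition \ref{prop:surf}.
\end{proof}

\section{Identification of the $\Gamma$-limit}\label{sec:ident}

Let now $\F_j$ be of the form \eqref{eq:model}, with Borel integrands satisfying
\[
\alpha\psi(x,|\xi|)\le f_j(x,u,\xi)\le\beta(1+\psi(x,|\xi|)),\qquad\alpha\le g_j\le\beta,
\]
and $g_j(x,a,b,\nu)=g_j(x,b,a,-\nu)$. Suppose that they $\Gamma$-converge to $\F$ as in Theorem \ref{th:gamma}, and let $f,g$ be the cell formulas of $\F$. Let $\mm^{\rm Lip}_j$ and $\mm^{\rm Sob}_j$ be the problems $\mm_{\F_j}$ restricted to Lipschitz competitors and to $X\cap W^{1,1}$, respectively. They involve $f_j$ only. Define
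\[
f_{\rm Lip}(x_0,u_0,\xi)=\limsup_{\e\to0}\limsup_{j\to\infty}\frac{\mm_j^{\rm Lip}(\ell_{x_0,u_0,\xi},B_\e(x_0))}{\gamma_d\e^d},
\]
and $f_{\rm Sob}$ likewise. The function $g_{\rm pc}$ of \eqref{eq:gpc} involves $g_j$ only, since piecewise constant functions have bulk energy $O(\e^d)$.

\begin{theorem}[Separation of scales]\label{th:ident}
For every $u\in X$,
\[
f(x,u,\nabla u)=f_{\rm Sob}(x,u,\nabla u)=f_{\rm Lip}(x,u,\nabla u)\quad\text{a.e.\ in }\Omega .
\]
If the $g_j$ are uniformly continuous in $(a,b)$, uniformly with respect to $j,x,\nu$, then $g(x,u^+,u^-,\nu_u)=g_{\rm pc}(x,u^+,u^-,\nu_u)$ a.e.\ on $J_u$.
\end{theorem}

\begin{proof}
The surface statement follows from Proposition \ref{prop:surf} and Theorem \ref{th:rep}(d). For the bulk we use Lipschitz truncation, as in \cite{CDSZ,SSS}, but we fix the level before letting $j\to\infty$. We claim that, for $v\in C^1_c(\R^d;\R^m)$ and every ball $B\subset\subset\Omega$,
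\begin{equation}\label{eq:lip}
\limsup_j\mm_j^{\rm Lip}(v,B)\le\F(v,B).
\end{equation}
Assume this for the moment. By the last assertion of Lemma \ref{lem:glue}, \eqref{eq:change} holds for $\mm_j^{\rm Lip}$, for $v$ and its tangent map $\ell$ at $x$. So Lemma \ref{lem:global} and \eqref{eq:lip} give, for a.e.\ $x$,
\[
\ff_v(x)\le M_d(\ell,x)\le f_{\rm Sob}(x,v,\nabla v)\le f_{\rm Lip}(x,v,\nabla v)\le\ff_v(x).
\]
The theorem then follows from Theorem \ref{th:rep}(a) and (F3).

To prove \eqref{eq:lip}, pass to a subsequence along which the limsup is a limit, and let $u_j\to v$ be a recovery sequence in $B$. Choose $\tau_j\to0$ with $|\{|u_j-v|>\tau_j\}|\to0$, and put $z_j=T_{\tau_j}(u_j-v)$. Then
\[
|D^sz_j|(B)\le2\tau_j\hd(J_{u_j}\cap B)\to0,\qquad\sup_j\int_B\psi(x,|\nabla z_j|)\dx<\infty .
\]
By ($\psi3$), $|\nabla z_j|$ is equi-integrable. A subsequence generates a Young measure $(\mu_x)$ with $\int\psi(x,t)\,\mathrm d\mu_x(t)<\infty$ a.e. For $\lambda\in\mathbb N$ we have $(|\nabla z_j|-\lambda)^+\rightharpoonup h_\lambda:=\int(t-\lambda)^+\mathrm d\mu_x(t)$ in $L^1(B)$. By convexity,
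\[
\frac{1+\psi(x,\lambda)}\lambda\,h_\lambda(x)\le\int_{\{t>\lambda\}}\big(t+\psi(x,t)\big)\,\mathrm d\mu_x(t)\to0\quad\text{a.e.\ as }\lambda\to\infty .
\]
Fix $\eta>0$. By the Lebesgue point theorem, for a.e.\ $x_0\in B$ there is an integer $\lambda\ge1+\|\nabla v\|_\infty$ such that all small balls $B'$ centred at $x_0$ satisfy
\begin{equation}\label{eq:freeze}
\frac{1+\psi(x_0,\lambda)}\lambda\int_{B'}h_\lambda\dx+\int_{B'}|\psi(x,\lambda)-\psi(x_0,\lambda)|\dx\le\eta|B'| .
\end{equation}
Apply (F6) to $z_j\chi_{B'}$, whose singular variation also tends to zero. We obtain $C\lambda$-Lipschitz maps $y_j$ with $|y_j|\le\tau_j$, such that $H_j=B'\cap\{y_j\ne z_j\}$ satisfies $\limsup_j|H_j|\le C\lambda^{-1}\int_{B'}h_\lambda$. Choose cut-off functions $\varphi_j\in C_c^\infty(B';[0,1])$ with $\tau_j|\nabla\varphi_j|\le1$ and $|B'\cap\{\varphi_j\ne1\}|\to0$.

The map $w_j=v+\varphi_jy_j$ is $C\lambda$-Lipschitz and equals $v$ near $\partial B'$. It equals $u_j$ in $B'$ outside the union of $H_j$ and a set of vanishing measure. By ($\psi2$) and \eqref{eq:freeze},
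\[
\limsup_j\big(\F_j(w_j,B')-\F_j(u_j,B')\big)\le C\limsup_j\int_{H_j}(1+\psi(x,\lambda))\dx\le C\eta|B'|,
\]
with $C$ independent of $\lambda$. Cover $B$, up to measure $\eta$, by finitely many disjoint balls $B'\subset\subset B$ of this kind. Use the maps $w_j$ in them and $v$ elsewhere. Summing and letting $\eta\to0$ gives \eqref{eq:lip}.
\end{proof}

\section{Optimality of the assumptions}\label{sec:counter}

In this section $m=1$, $\Omega=(0,1)^{d-1}\times(-1,1)$, $\Sigma=\Omega\cap\{x_d=0\}$ and $\psi=t^{p(x)}$. Traces on $\Sigma$ refer to the normal $e_d$.

\subsection{The log-H\"older modulus is sharp}

\begin{theorem}\label{th:sharp}
Let $\omega$ be a concave modulus of continuity with
\[
\limsup_{r\to0}\omega(r)\log(1/r)=\infty .
\]
There are an exponent $p\colon\Omega\to[2,3]$ with modulus $\omega$, a functional $\F$ satisfying {\rm(H1)--(H4)}, and $u\in X$, such that $g(x,u^+,u^-,\nu_u)>\gs_u$ on a subset of $J_u$ of positive measure.
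\end{theorem}

With Remark \ref{rem:reg}, this shows that the conclusion of \cite[Theorem 3.1]{SSS} holds for all exponents with a given concave modulus if and only if that modulus is log-H\"older. The functional below is translation invariant and its surface density is nondecreasing in $|[u]|$, so the same applies to \cite[Theorem 4.1]{SSS}.

\begin{proof}
\emph{Step 1: the exponent.} Put $\delta_k=\e_k^2$, $q_k=2+\omega(\delta_k)/2$ and $a_k=2^{-k}\e_k^{1/2}$. We choose $\e_k\le1/100$ inductively so that $q_k\le3$, $2\e_{k+1}\le4^{-k}\delta_k$, and
\begin{equation}\label{eq:scales}
\e_k^{1-1/q_k}\le\frac{a_k}{100},\qquad8\e_k\sum_{l<k}\frac{a_l}{\e_l}\le\frac{a_k}4,\qquad\sum_{l>k}a_l\le\frac{a_k}4 .
\end{equation}
The first condition can be met because $\e_k^{1/2-1/q_k}\le\exp(-\frac1{24}\omega(\delta_k)\log\frac1{\delta_k})$. The others only require rapid decay. Let
\begin{gather*}
Z_k=\{x\in\R^d:x_1/\e_k\in[\tfrac18,\tfrac38]+\mathbb Z,\ \delta_k\le|x_d|\le\e_k\},\\
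p(x)=2+\sup_k\,(q_k-2)\big(1-2\dist(x,Z_k)/\delta_k\big)^+ .
\end{gather*}
By concavity each term has modulus $\omega$, hence so does $p$. The $k$-th term is supported where $\delta_k/2\le|x_d|\le2\e_k$ and $x_1/\e_k\in[0,\frac12]+\mathbb Z$. These supports are disjoint, and $p=q_k$ on $Z_k$.

\emph{Step 2: the function.} Let $\Phi\colon\R\to[0,1]$ be $1$-periodic and $8$-Lipschitz, equal to $0$ on $[0,\frac12]$ and to $1$ on $[\frac58,\frac78]$. For $x_d>0$ put $W_k=a_k\Phi(x_1/\e_k)(1-x_d/\e_k)^+$. Then $|\nabla W_k|\le9a_k/\e_k$, and $p=2$ a.e.\ on $\{\nabla W_k\ne0\}\cap\{x_d>2\e_{k+1}\}$. Therefore
\[
\int|\nabla W_k|^{p(x)}\dx\le81\cdot4^{-k}+2\e_{k+1}(9\e_k^{-1/2})^3\le C4^{-k}.
\]
The $L^{p(\cdot)}$ norms are summable, so $u=(1+\sum_kW_k)\chi_{\{x_d>0\}}$ belongs to $X$. Its traces are $u^-=0$ and $u^+=h(x_1):=1+\sum_ka_k\Phi(x_1/\e_k)$.

\emph{Step 3: the functional.} Let $g_0(x,\zeta)=1$ if $x\in\Sigma$ and $|\zeta|\le h(x_1)$, and $g_0=2$ otherwise. With $[v]=v^+-v^-$, set
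\[
\F(v,B)=\int_B|\nabla v|^{p(x)}\dx+\int_{J_v\cap B}g_0(x,[v])\dH .
\]
Then $\gs_u=1$, and only (H2) needs proof. Consider a convergent sequence of bounded energy. The bulk term is lower semicontinuous by (F1).

On a vertical line, take a subsequence of slices converging in measure with bounded energy. Near each jump of the limit, the slices eventually have either at least two jumps or exactly one. In the latter case its position and amplitude converge. Since $\{g_0=1\}$ is closed on the line, the sum of $g_0$ over the jumps is lower semicontinuous. By slicing and Fatou's lemma (after adding $\eta\int|\partial_dv|^2$ and letting $\eta\to0$), so is $\int_{J_v\cap A}g_0|\nu_v\cdot e_d|\dH$. The surface term of $\F(v,A)$ equals
\[
\sup_{\delta>0}\Big(\int_{J_v\cap A\cap\{|x_d|<\delta\}}g_0|\nu_v\cdot e_d|\dH+2\hd(J_v\cap A\cap\{|x_d|>\delta\})\Big),
\]
and (H2) follows.

\emph{Step 4: the cell formula.} Let $y\in\Sigma$ satisfy $\Phi(y_1/\e_k)=1$, and let $v=u_{y,h(y_1),0,e_d}$ near $\partial B_{\e_k}(y)$. Denote by $e(x')$ the one-dimensional energy of $v$ on the vertical chord of the ball through $(x',0)$. Thus $\F(v,B_{\e_k}(y))\ge\int e(x')\,\mathrm dx'$. If the bulk part of $e(x')$ is at most $2$, H\"older's inequality gives $\int|\partial_dv|<1\le h(y_1)$ on the chord, which must then contain a jump. So $e\ge1$.

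Suppose that $x_1/\e_k\in[\frac18,\frac38]+\mathbb Z$ and $e(x')<2$. Then there is exactly one jump, it lies on $\Sigma$, $|[v]|\le h(x_1)$, and the bulk part is less than $1$. As $p=q_k$ on the chord for $|x_d|\ge\delta_k$,
\[
h(y_1)-h(x_1)\le\int|\partial_dv|\,\mathrm dx_d\le(2\e_k)^{1-1/q_k}+2\delta_k^{1/2}\le a_k/25 .
\]
But $\Phi(x_1/\e_k)=0$, so \eqref{eq:scales} gives $h(y_1)-h(x_1)\ge a_k/2$, a contradiction. Hence $e\ge2$ on a fixed proportion $c_d>0$ of the chords.

It follows that $g(y,h(y_1),0,e_d)\ge1+c_d$ whenever $\Phi(y_1/\e_k)=1$ for infinitely many $k$. By the reverse Fatou lemma, these points $y$ have measure at least $1/4$.
\end{proof}

\subsection{A relaxed functional with no integrand}

The previous functional is still an integral, although \eqref{eq:g} does not find its integrand. We now show that no other formula can work in general.

\begin{theorem}\label{th:none}
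Let $d=3$ and $1<p_0<q<\infty$. There are a Borel exponent $p\colon\Omega\to\{p_0,q\}$ and a Borel function $g_0$ with values in $\{1,2,4\}$ such that the relaxation $\F$ of
\[
\F_0(u,B)=\int_B|\nabla u|^{p(x)}\dx+\int_{J_u\cap B}g_0(x,u^+,u^-,\nu_u)\,\mathrm d\mathcal H^2
\]
satisfies {\rm(H1)--(H4)}, but no Borel function $\hat g$ satisfies $\gs_u=\hat g(x,u^+,u^-,\nu_u)$ a.e.\ on $J_u$ for all $u\in X$.
\end{theorem}

We build a family of cheap pairs of traces whose \emph{values} at each point have the same distribution as a random pair of constants. A Borel integrand must then make constants cheap. The \emph{oscillations} of the cheap traces, however, form an error-correcting code, and this prevents patching them together to approximate a constant.

\subsubsection*{The construction}
Choose $0<\lambda<1-1/q$ and $\kappa$ with
\begin{equation}\label{eq:exp}
p_0(1-\lambda)<\kappa<\lambda q/(q-1).
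\end{equation}
This is possible for $\lambda$ close to $1-1/q$, since $p_0<q$. Fix an integer $n\ge2/\lambda$. Let $Q_k=32^k$, and identify the field $\mathbb F_k$ of $Q_k$ elements with the set $\{0,\dots,Q_k-1\}$ by any bijection that fixes $0$.

The interval of level $0$ is $[0,1]$. Divide each interval of level $k-1$ into $Q_k^n$ equal parts, and shrink each part about its centre by the factor $1-2^{-k}$. The resulting closed intervals have level $k$. They have a common length $l_k$ and mutual distances at least $2^{-k}l_k$. They define a Cantor set $K$ with $|K|>0$. Since $\log(1/l_k)$ is of order $k^2$,
\begin{equation}\label{eq:subpoly}
2^kQ_k=l_k^{-o(1)},\qquad l_{k+2}=l_k^{1+o(1)} .
\end{equation}
For $s\in K$, let $z_k(s)\in\mathbb F_k$ be the index, modulo $Q_k$, of the level $k$ interval containing $s$ within its parent. It is uniformly distributed on the part of $K$ in each parent. We identify $K^2$ with a subset of $\Sigma$, and set
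\[
p=q\ \text{ on }\{x_3>0,\ x_1\in K\}\cup\{x_3<0,\ x_2\in K\},\qquad p=p_0\ \text{ elsewhere.}
\]

Put $a_k=l_k^\lambda$. Then $Q_{k+1}a_{k+1}\le a_k/32$, so $\sum_{i>k}Q_ia_i\le a_k/4$ for $k\ge0$. Hence the sums $\sum_{k\ge1}a_kd_k$ with digits $d_k\in\{0,\dots,Q_k-1\}$ lie in $[0,\frac14]$, and
\begin{equation}\label{eq:digits}
\text{two such sums closer than $a_k/2$ have the same first $k$ digits.}
\end{equation}
Let $\mathcal S=\prod_{k\ge1}\mathbb F_k^2$, with elements $\sigma=(\sigma_k^+,\sigma_k^-)_k$, and let $\sigma|_k$ denote the first $k$ pairs. Regarding the earlier entries as elements of $\mathbb F_k$, define polynomials over $\mathbb F_k$ and functions on $K$ by
\[
P^\pm_{k,\sigma}(z)=\sigma_k^\pm+\sum_{i<k}\big(\sigma_i^+z^{2i-1}+\sigma_i^-z^{2i}\big)+z^{2k-1},\qquad
w^\pm_\sigma(s)=\sum_ka_kP^\pm_{k,\sigma}(z_k(s)).
\]
Each $P^\pm_{k,\sigma}$ is nonconstant, depends only on $\sigma|_k$, and determines $\sigma|_{k-1}$. With $\tau_k=4^{-k}$, counting roots gives
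\begin{equation}\label{eq:code}
\begin{gathered}
\text{two distinct polynomials over $\mathbb F_k$ of degree less than $2k$}\\
\text{agree on a proportion at most $2k/Q_k\le\tau_{k-1}^2/2$ of $\mathbb F_k$.}
\end{gathered}
\end{equation}

Let $\mathcal S_0\subset\mathcal S$ be the countable set of eventually zero sequences. Set $g_0=4$ outside $\Sigma$. On $\Sigma$, set $g_0(x,a,b,e_3)=g_0(x,b,a,-e_3)=1$ if $x\in K^2$ and
\begin{equation}\label{eq:cheap}
(a,b)=\big(1+w_\sigma^+(x_1),\,w_\sigma^-(x_2)\big)\quad\text{for some }\sigma\in\mathcal S_0,
\end{equation}
and $g_0=2$ in all other cases. By Theorem \ref{th:gamma} applied to $\F_j=\F_0$, the relaxation $\F$ satisfies (H1)--(H4).

\begin{lemma}\label{lem:cheap}
For every $\sigma\in\mathcal S$ there is $u_\sigma\in X$ with traces $1+w^+_\sigma(x_1)$ and $w^-_\sigma(x_2)$ on $K^2$, and $\gs_{u_\sigma}\le1$ a.e.\ on $K^2$.
\end{lemma}

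\begin{proof}
Extend the digit $P^\pm_{k,\sigma}(z_k(s))$ to a function $d_k^\pm$ on $[0,1]$ which is constant on the level $k$ intervals, affine between them and constant near $0$ and $1$. Its slope is at most $2^kQ_k/l_k$, and vanishes a.e.\ on $K$. Put
\[
u_\sigma=\begin{cases}1+\sum_ka_kd_k^+(x_1)(1-|x_3|/l_k^\kappa)^+&\text{if }x_3>0,\\ \sum_ka_kd_k^-(x_2)(1-|x_3|/l_k^\kappa)^+&\text{if }x_3<0.\end{cases}
\]
The $k$-th term is supported in $\{|x_3|\le l_k^\kappa\}$. Its vertical and horizontal derivatives are bounded by $Q_kl_k^{\lambda-\kappa}$ and $2^kQ_kl_k^{\lambda-1}$, respectively. By \eqref{eq:exp} and \eqref{eq:subpoly}, these bounds, restricted to the supports, are summable in $L^q$ and in $L^{p_0}$, respectively. The horizontal derivatives vanish a.e.\ where $p=q$. Hence $|\nabla u_\sigma|^{p(x)}\le H$ for some $H\in L^1(\Omega)$ independent of $\sigma$.

Let $\sigma^j\in\mathcal S_0$ agree with $\sigma$ in the first $j$ pairs. Then $u_{\sigma^j}\to u_\sigma$ uniformly, and so
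\[
\F(u_\sigma,A)\le\int_AH\dx+2\mathcal H^2(A\cap\Sigma)-\mathcal H^2(A\cap K^2)
\]
for every open $A$. This gives the claim.
\end{proof}

For $u\in X$, let $C_u\subset K^2$ be the set where the traces of $u$ satisfy \eqref{eq:cheap}. Choose a measurable $\sigma(x)\in\mathcal S_0$ for which they do. A \emph{level $k$ square} is a product of two level $k$ intervals. From now on, $|\cdot|$ denotes area on subsets of $\Sigma$.

\begin{lemma}\label{lem:rigid}
For $u\in X$ and $M\ge1$ there is a set $N\subset K^2$ with
\[
|N|\le2\mathcal H^2(J_u\setminus\Sigma)+\frac2M\int_\Omega|\nabla u|^{p(x)}\dx
\]
such that, for $x,y\in K^2\setminus N$:
\begin{itemize}
\item[(i)] $|u^+(x)-u(x_1,x_2,t)|\le M^{1/q}t^{1-1/q}$ for a.e.\ $t\in(0,1)$;
\item[(ii)] if $x,y$ lie in the same level $k$ square and $x_1=y_1$, then $|u^+(x)-u^+(y)|\le3M^{1/q}l_k^{1-1/q}$. The same holds for $u^-$ if $x_2=y_2$.
\end{itemize}
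\end{lemma}

\begin{proof}
Consider the upper half, and let $e^+$ be the sum of $\mathcal H^2(J_u)$ and $M^{-1}\int|\nabla u|^{p(x)}$, both restricted to it. Recall that $p=q$ there when $x_1\in K$. Discard the points $x\in K^2$ above which the vertical slice has a jump or $\int_0^1|\partial_3u|^q>M$. They have area at most $e^+$, and (i) holds at the remaining points.

For $x_1\in K$ and an interval $J$, let $e(t,J)$ be the number of jumps of $u(x_1,\cdot,t)$ in $J$ plus $M^{-1}\int_J|\partial_2u|^q$. Call a level $k$ interval $J$ bad for $x_1$ if $\int_0^{l_k}e(t,J)\,\mathrm dt\ge l_k$. The maximal bad intervals are disjoint, so their total length is at most $\int_0^1e(t,(0,1))\,\mathrm dt$. Discard the points $x\in K^2$ with $x_2$ in an interval that is bad for $x_1$. They have area at most $e^+$. Discard also the null set of points $x$ for which the horizontal and vertical slices fail to agree at $(x_1,x_2,t)$ for a.e.\ $t$.

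If $J$ is not bad, then $e(t,J)<1$ for a set of $t\in(0,l_k)$ of positive measure. For these $t$, the slice has no jump in $J$ and oscillates there by at most $M^{1/q}l_k^{1-1/q}$. Together with (i), this proves (ii) for $u^+$. The lower half is symmetric.
\end{proof}

Let $G=C_u\setminus N$. A \emph{$k$-class} is the set of points of $G$ in a given level $k$ square with a given value of $\sigma(x)|_{k+1}$. The \emph{density} of a set in a square or interval is its measure relative to the part of $K^2$ or $K$ contained in it. Call a $k$-class \emph{large} if its density in its square is at least $\tau_k$, and let $G^k$ be the union of the large $k$-classes.

\begin{lemma}\label{lem:decode}
There is $k_0=k_0(M)$, independent of $u$, such that $|G\setminus G^k|\le2^{2-k}$ for all $k\ge k_0$.
\end{lemma}

\begin{proof}
By \eqref{eq:subpoly} and $\lambda<1-1/q$, we can choose $k_0$ so that $3M^{1/q}l_k^{1-1/q}<a_{k+2}/2$ for $k\ge k_0$. Fix such a $k$ and a level $k$ square $S=I\times J$. By Lemma \ref{lem:rigid}(ii) and \eqref{eq:digits}, on $G\cap S$ the digit of index $k+2$ of $u^+-1$ depends only on $x_1$. That of $u^-$ depends only on $x_2$.

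Let $I'\subset I$ have level $k+1$. On each $(k+1)$-class the polynomial $P^+_{k+2,\sigma(x)}$ is fixed. List the distinct polynomials $P_1,\dots,P_L$ arising from large $(k+1)$-classes in $I'\times J$. Let $A_i\subset I'$ be the set of $x_1$ at which some such class with polynomial $P_i$ has a section of positive length. Each $A_i$ has density at least $\tau_{k+1}$ in $I'$. On $A_i\cap A_{i'}$ we have $P_i(z_{k+2}(x_1))=P_{i'}(z_{k+2}(x_1))$. By \eqref{eq:code}, this intersection has density at most $\tau_{k+1}^2/2$ if $i\ne i'$. Let $s$ be the sum of the densities of the $A_i$, so that $L\tau_{k+1}\le s$. The Cauchy--Schwarz inequality applied to $\sum_i\chi_{A_i}$ gives
\[
s^2\le s+L^2\tau_{k+1}^2/2\le s+s^2/2,\qquad\text{hence }s\le2 .
\]

Each $P_i$ determines a prefix $\pi=\sigma|_{k+1}$. Let $A_\pi\subset I$ be the union of all the sets $A_i$ with prefix $\pi$, over all $I'$, and let $\alpha_\pi$ be its density in $I$. Then $\sum_\pi\alpha_\pi\le2$. The same argument for $u^-$ gives sets $B_\pi\subset J$ with densities satisfying $\sum_\pi\beta_\pi\le2$.

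Up to a null set, the points of $G^{k+1}\cap S$ with prefix $\pi$ lie in $A_\pi\times B_\pi$. So their density $c_\pi$ in $S$ is at most $\alpha_\pi\beta_\pi$. If the $k$-class of $\pi$ is not large, then also $c_\pi<\tau_k$. Therefore $G^{k+1}\setminus G^k$ has density in $S$ at most
\[
\sum_{c_\pi<\tau_k}c_\pi\le\tau_k^{1/2}\sum_\pi(\alpha_\pi\beta_\pi)^{1/2}\le2^{1-k}.
\]
Thus $|G^{k+1}\setminus G^k|\le2^{1-k}$ for all $k\ge k_0$.

Since $\sigma(x)$ takes countably many values, a.e.\ point of $G$ is a density point, along the squares, of its level set. Hence $|G\setminus G^i|\to0$ as $i\to\infty$. Summing the previous estimate over the levels from $k$ on gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:none}]
For $a,b\in[0,\frac14]$, let $U_{a,b}$ equal $1+a$ for $x_3>0$ and $b$ for $x_3<0$.

\emph{Step 1: $\F(U_{a,b},\Omega)\ge2$.} Let $u_j\to U_{a,b}$ with $\F_0(u_j,\Omega)\le M_0$. Fix $M$, and let $N_j$ and $G_j$ be the sets associated above with $u_j$. By Lemma \ref{lem:rigid},
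\begin{align}
\F_0(u_j,\Omega)&\ge2\mathcal H^2(J_{u_j})+2\mathcal H^2(J_{u_j}\setminus\Sigma)-|N_j|-|G_j|\notag\\
&\ge2\mathcal H^2(J_{u_j})-2M_0/M-|G_j| .\label{eq:lower}
\end{align}
We claim that $|G_j|\to0$. Fix $k\ge k_0(M)$. By Lemma \ref{lem:rigid}(i), used for small $t$, and convergence in measure, the part of $G_j$ where $|u_j^+-1-a|\ge a_{k+1}/4$ has vanishing area.

At all other points of $G_j$, the digit of index $k+1$ of $u_j^+-1$ has one and the same value, by \eqref{eq:digits}. On a $k$-class this digit is a fixed nonconstant polynomial in $z_{k+1}(x_1)$. By \eqref{eq:code}, the points of the class where it takes the given value have density at most $\tau_k^2/2$ in the square. Each square contains at most $1/\tau_k$ large classes. With Lemma \ref{lem:decode} we get $\limsup_j|G_j|\le2^{2-k}+\tau_k$, and $k\to\infty$ proves the claim.

By (F1), $\liminf_j\mathcal H^2(J_{u_j})\ge1$. Letting $j\to\infty$ and then $M\to\infty$ in \eqref{eq:lower} completes the step.

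\emph{Step 2: conclusion.} Suppose that $\hat g$ exists. By Lemma \ref{lem:cheap}, for every $\sigma\in\mathcal S$,
\[
\hat g\big(x,1+w^+_\sigma(x_1),w^-_\sigma(x_2),e_3\big)\le1\quad\text{for a.e. }x\in K^2 .
\]
Give $\mathcal S$ the product of the uniform probabilities, and fix $x\in K^2$. Conditionally on $\sigma|_{k-1}$, the pair of $k$-th digits of $w^+_\sigma(x_1)$ and $w^-_\sigma(x_2)$ is a translate of $(\sigma_k^+,\sigma_k^-)$ in $\mathbb F_k^2$, hence is uniformly distributed. So the law of $(w^+_\sigma(x_1),w^-_\sigma(x_2))$ does not depend on $x$. Since $\hat g$ is Borel, Fubini's theorem gives $a,b\in[0,\frac14]$ such that $\hat g(x,1+a,b,e_3)\le1$ for a.e.\ $x\in K^2$. Using $\F\le\F_0$ outside $K^2$, we conclude that
\[
\F(U_{a,b},\Omega)\le|K|^2+2(1-|K|^2)<2,
\]
which contradicts Step 1.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ARS} S.~Almi, D.~Reggiani, F.~Solombrino, \emph{Lower semicontinuity and relaxation for free discontinuity functionals with non-standard growth}, arXiv:2301.07406.

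\bibitem{AFP} L.~Ambrosio, N.~Fusco, D.~Pallara, \emph{Functions of Bounded Variation and Free Discontinuity Problems}, Oxford University Press, 2000.

\bibitem{APS} D.~Aruta, F.~Prinari, F.~Solombrino, \emph{Stochastic homogenization of nonconvex unbounded integral functionals with generalized Orlicz growth}, arXiv:2603.29465.

\bibitem{BDS} A.~Kh.~Balci, L.~Diening, M.~Surnachev, \emph{New examples on Lavrentiev gap using fractals}, arXiv:1906.04639.

\bibitem{BFLM} G.~Bouchitt\'e, I.~Fonseca, G.~Leoni, L.~Mascarenhas, \emph{A global method for relaxation in $W^{1,p}$ and in $SBV_p$}, Arch. Ration. Mech. Anal. 165 (2002), 187--242.

\bibitem{BCP} A.~Braides, V.~Chiad\`o Piat, \emph{Integral representation results for functionals defined on $SBV(\Omega;\R^m)$}, J. Math. Pures Appl. 75 (1996), 595--626.

\bibitem{BDM} G.~Buttazzo, G.~Dal Maso, \emph{Integral representation and relaxation of local functionals}, Nonlinear Anal. 9 (1985), 515--532.

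\bibitem{CDSZ} F.~Cagnetti, G.~Dal Maso, L.~Scardia, C.~I.~Zeppieri, \emph{$\Gamma$-convergence of free-discontinuity problems}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 36 (2019), 1035--1079.

\bibitem{CM} A.~Coscia, D.~Mucci, \emph{Integral representation and $\Gamma$-convergence of variational integrals with $p(x)$-growth}, ESAIM Control Optim. Calc. Var. 7 (2002), 495--519.

\bibitem{DM} G.~Dal Maso, \emph{An Introduction to $\Gamma$-Convergence}, Birkh\"auser, 1993.

\bibitem{Fed} H.~Federer, \emph{Geometric Measure Theory}, Springer, 1969.

\bibitem{PS} A.~Polishchuk, D.~A.~Spielman, \emph{Nearly-linear size holographic proofs}, Proc. 26th ACM Symposium on Theory of Computing (1994), 194--203.

\bibitem{SSS} G.~Scilla, F.~Solombrino, B.~Stroffolini, \emph{Integral representation and $\Gamma$-convergence for free-discontinuity problems with $p(\cdot)$-growth}, arXiv:2204.09530.

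\bibitem{Zh} V.~V.~Zhikov, \emph{On Lavrentiev's phenomenon}, Russian J. Math. Phys. 3 (1995), 249--269.

\end{thebibliography}

\end{document}
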